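\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\fB}{{\mathfrak B}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\fT}{{\mathfrak T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Dir}{\operatorname{Dir}}

\begin{document}

\title{Nondegenerate potentials and the base field}
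\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Derksen, Weyman and Zelevinsky proved that every $2$-acyclic quiver
has a nondegenerate potential over an uncountable field. We observe
that infinite transcendence degree is enough, and we show that the
hypothesis cannot be dropped. There is a quiver with no nondegenerate
potential over any algebraic extension of a finite field, and for each
$d$ there is a quiver with none over any number field of degree at
most~$d$. We also give a quiver on which, over every field, every
nondegenerate potential has infinitely many terms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the existence of \emph{nondegenerate potentials}.
A potential on a quiver $Q$ is a possibly infinite linear combination
$S$ of oriented cycles, with coefficients in a base field~$K$. Derksen,
Weyman and Zelevinsky \cite{DWZ} lifted the mutation of quivers to the
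pairs $(Q,S)$, called \emph{quivers with potentials}, or QPs. The lifted
mutation removes only those oriented $2$-cycles that the potential is
able to cancel, and $S$ is nondegenerate if no sequence of mutations
leaves a $2$-cycle behind. The applications of QPs to cluster algebras
\cite{DWZ2} rest on the following theorem \cite[Corollary~7.4]{DWZ}:
\emph{if $K$ is uncountable, then every quiver without loops and
$2$-cycles has a nondegenerate potential.}

Its proof chooses a point outside countably many hypersurfaces in the
space of all potentials. It does not apply to countable fields, and it
produces infinite sums. On the other hand, explicit nondegenerate
potentials are known for many quivers: those mutation-equivalent to
acyclic ones \cite{DWZ}, those of triangulated surfaces \cite{LF,GLS},
certain McKay and del Pezzo quivers \cite{TV}, and the quiver $X_7$
\cite{Lad}. These examples suggest that a nondegenerate potential
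should always exist over any infinite field, and that it could be taken
to be a finite sum. We know of no earlier result that decides either
point. Among recent work on arbitrary quivers, Fei \cite{Fei} extends
the generic existence theorem to a class of species over $\C((t))$,
and Chang and Tang \cite{CT} show that the Jacobian algebra cannot
always be made finite-dimensional.

We weaken the hypothesis on $K$, and we disprove both expectations.
All quivers in the following list are $2$-acyclic.
\begin{enumerate}
\item[{\bf (A)}] If $K$ has infinite transcendence degree over its prime
field, then every quiver has a nondegenerate potential over~$K$
(Theorem~\ref{th:generic}).
\item[{\bf (B)}] There is a quiver with $10$ vertices that has no finite
nondegenerate potential over any field (Theorem~\ref{th:finite}).
\item[{\bf (C)}] There is a quiver with $17$ vertices that has no
nondegenerate potential over $\overline{\F}_p$, or any of its subfields,
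for any prime~$p$ (Theorem~\ref{th:Fp}).
\item[{\bf (D)}] For every $d\ge1$ there is a quiver that has no
nondegenerate potential over any number field of degree at most~$d$
(Theorem~\ref{th:number}). In particular, the existence theorem is
false over~$\Q$.
\end{enumerate}

Statement (A) follows easily from \cite{DWZ} and may well be known to
experts; the substance of the paper is in (B), (C) and (D). By (C), it is
not enough to assume that $K$ is algebraically closed. Our results do
not classify all base fields: they leave open the fields of finite
transcendence degree that are neither number fields nor algebraic over
a finite field, such as $\overline\Q$ and $\F_p(t)$.

The proofs of (C) and (D) share one idea. We find mutation sequences
that return the quiver to itself and act on the lowest terms of an
\emph{arbitrary} nondegenerate potential through an infinite Weyl group.
These terms define a homomorphism from the root lattice to $K^\times$
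in case (C), and to the additive group of $K$ in case (D). Nondegeneracy
forbids a real root in the kernel, and we show that the arithmetic of
$K$ produces one. Over a number field there is a further obstacle:
a homomorphism that is positive on the simple roots kills no root.
Much of the construction in (D) serves to destroy this positivity at
all archimedean places at once.

Several ingredients come from elsewhere. The quiver in (B) consists of
two copies of a quiver of Fomin, Igusa and Lee \cite{FIL}. The mutation
sequence attached to an oriented cycle, and the resulting actions of
Weyl groups on cluster variables, are due to \cite{Bu,GS,IIO,MOT}; what
we compute is their effect on potentials. The multiplicative action in
(C) turns out to be the Cremona action on points of a triangle of lines
in the plane (cf.~\cite{Lo}), and roots of $E_{10}$ modulo an integer
were used for a related purpose by Cantat and Dolgachev \cite{CD}. The
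additive action in (D) is analogous to the action of the reflection
functors of \cite{CBH} on the parameters of deformed preprojective
algebras. Gradings were combined with mutations in \cite{AO,TV}.

The paper is arranged as follows. In Section~\ref{sec:graded} we
recall what we need from \cite{DWZ}, and prove a graded form of the
Splitting Theorem that lets us ignore the higher terms of a potential.
Sections~\ref{sec:generic} and~\ref{sec:finite} prove (A) and~(B).

In Section~\ref{sec:pivots} we show that a certain pair of mutations
acts on coefficients as a step of Gaussian elimination.
Section~\ref{sec:Fp} deduces (C).

Section~\ref{sec:blocks} computes the reflection in an oriented triangle
and uses it to build \emph{blocks}, pieces of a quiver that can change
one coefficient of a potential while fixing the other leading ones.
In Section~\ref{sec:number} we assemble blocks to prove~(D).
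Section~\ref{sec:open} lists some questions. A lemma on root lattices,
which does not involve quivers, is proved in the Appendix.

\section{Graded quivers with potentials}
\label{sec:graded}

Quivers are finite and have no loops. We use the terminology of
\cite{DWZ}, but multiply paths from left to right. Potentials are taken
up to cyclic equivalence, and the \emph{terms} of a potential are the
cycles that occur in it with nonzero coefficient.

Let $k$ be a vertex that lies on no $2$-cycle. The \emph{premutation}
$\widetilde\mu_k(Q,S)$ has a composite arrow $[ab]$ for each path $ab$
through $k$, has the arrows at $k$ reversed, and has potential
$[S]+\sum_{a,b}[ab]b^\star a^\star$. The \emph{mutation} $\mu_k(Q,S)$ is
its reduced part. We use the following facts from \cite{DWZ}, which hold
over any field.
\begin{itemize}
\item Every QP is right-equivalent to the direct sum of a trivial and a
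reduced QP, both unique up to right-equivalence (Theorem~4.6). The
reduced part is $2$-acyclic if and only if, for all vertices $i,j$, the
matrix of coefficients of the $2$-cycles through $i$ and $j$ has maximal
rank (Proposition~4.15).
\item Premutation at $k$ respects right-equivalence and commutes with
adding a summand that has no arrows at~$k$ (Theorem~5.2 and
Proposition~5.1). So in a sequence of mutations we may postpone the
removal of $2$-cycles, provided that the next vertex lies on none.
\item Mutation is an involution (Theorem~5.7). If $(Q,S)$ and
$\mu_k(Q,S)$ are $2$-acyclic, then the latter has the usual mutation
$\mu_kQ$ as its quiver (Proposition~7.1).
\end{itemize}
A potential on a $2$-acyclic quiver is \emph{nondegenerate} if all its
iterated mutations are $2$-acyclic. These are then nondegenerate as well.

A cycle is \emph{chordless} if its vertices are distinct and $Q$ has no
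other arrows between them. The next lemma is known
\cite[Propositions~2.3 and~2.4]{GLS}; we recall the argument to show
that it needs no assumption on~$K$.

\begin{lemma}
\label{lem:restrict}
Let $S$ be nondegenerate.
\begin{enumerate}
\item The restriction of $S$ to a full subquiver is nondegenerate.
\item Every chordless cycle has nonzero coefficient in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Deleting a vertex respects right-equivalence, preserves trivial and
reduced QPs, and commutes with premutation at the other vertices. This
gives~(1). For (2) we may therefore assume that $Q$ is the cycle. If it has
length $3$ and coefficient zero, then any mutation leaves a $2$-cycle.
If it is longer, mutating at a vertex and deleting that vertex gives a
shorter cycle with the same coefficient.
\end{proof}

A \emph{grading} assigns a real degree to each arrow; the degree of a
path is the sum of the degrees of its arrows. If all terms of $S$ have
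degree at least $D$, we call the sum of those of degree $D$ the
\emph{leading part} of~$S$. To grade a premutation, choose $\theta\in\R$
and put
\begin{equation}
\label{eq:theta}
\begin{gathered}
\deg[ab]=\deg a+\deg b,\\
\deg a^\star=\theta-\deg a,\qquad \deg b^\star=D-\theta-\deg b
\end{gathered}
\end{equation}
for incoming arrows $a$ and outgoing arrows $b$. Then the leading part of
the premutation is the premutation of the leading part. For the removal
of $2$-cycles we use the following refinement of
\cite[Lemmas~4.7 and~4.8]{DWZ}.

\begin{lemma}
\label{lem:eliminate}
Let $a_1,b_1,\dots,a_n,b_n$ be distinct arrows of a graded quiver $Q$
such that each $a_ib_i$ is a $2$-cycle of degree $D$, and let $Q^\flat$ be
obtained by removing them. Let $\nu>0$, and let
$$S=\sum_i(m_ia_ib_i+a_iu_i+v_ib_i)+S'+H,$$
where $m_i\in K^\times$, and $u_i,v_i,S'$ involve only arrows of $Q^\flat$.
Suppose that all terms outside $H$ have degree $D$, that all terms of $H$
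have degree at least $D+\nu$, and that the terms of $H$ involving some
$a_i$ or $b_i$ have length at least~$3$. Then $(Q,S)$ is right-equivalent
to the direct sum of a trivial QP and
$$\Big(Q^\flat,\ S'-\sum_i m_i^{-1}v_iu_i+H^\flat\Big),$$
where all terms of $H^\flat$ have degree at least $D+\nu$. If all $u_i$
and $v_i$ vanish, then in degrees less than $D+2\nu$ the potential
$H^\flat$ is obtained from $H$ by setting $a_i=b_i=0$.
\end{lemma}

\begin{proof}
The substitution
\begin{equation}
\label{eq:subst}
a_i\mapsto a_i-m_i^{-1}v_i,\qquad b_i\mapsto b_i-m_i^{-1}u_i
\end{equation}
is an automorphism that preserves degrees. It reduces the lemma to the
case $u_i=v_i=0$. In that case write $H=H_0+\sum(a_iu_i+v_ib_i)$, where
$H_0$ is a potential on $Q^\flat$, and the new $u_i,v_i$ are combinations
of paths in $Q$ of length at least $\ell=2$. Now \eqref{eq:subst} is
unitriangular, and it changes each arrow by terms whose degree is larger
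by at least $\nu$. It takes $S$ to $\sum m_ia_ib_i+S'+H_0+H_1$, where the
terms of $H_1$ have length at least $2\ell$ and degree at least $D+2\nu$.
Repeat this with $H_1$ in place of $H$ and $2\ell-1$ in place of $\ell$.
Since $\ell$ tends to infinity, the compositions of these substitutions
converge to the required right-equivalence.
\end{proof}

We say that the arrows $a_i,b_i$ have been \emph{eliminated}.

\section{Generic potentials}
\label{sec:generic}

Premutation and splitting commute with extension of scalars. Hence
\begin{equation}
\label{eq:extension}
\text{nondegeneracy is unaffected by extending the base field.}
\end{equation}

\begin{theorem}
\label{th:generic}
Let $Q$ be $2$-acyclic, and let $S=\sum_c x_c\,c$, where $c$ runs over the
cycles of $Q$ up to rotation. If the $x_c$ are algebraically independent
over the prime field $K_0$ of $K$, then $S$ is nondegenerate. In
particular, $Q$ has a nondegenerate potential over every field of
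infinite transcendence degree over its prime field.
\end{theorem}

\begin{proof}
Let $\Omega$ be an uncountable extension of $K_0$. By
\cite[Corollary~7.4]{DWZ}, there are countably many nonzero polynomials
over $\Omega$ in the coefficients of a potential whose nonvanishing
implies nondegeneracy. They are defined over a countable subfield
$\Omega_0$. Choose elements $y_c\in\Omega$ algebraically independent over
$\Omega_0$. Then $\sum y_c\,c$ is nondegenerate over $\Omega$, and hence
over the subfield generated by the $y_c$. There is an embedding of this
subfield into $K$ that sends $y_c$ to $x_c$, so \eqref{eq:extension}
finishes the proof.
\end{proof}

\section{Finite potentials}
\label{sec:finite}

Let $G(n)$ be the quiver with vertices $1,2,3,4,u,v$, with two arrows
$i\to i+1$ for each $i\in\Z/4$, with arrows
$$u\to i\to v\quad(i=1,3),\qquad v\to i\to u\quad(i=2,4),$$
and with $n$ arrows $u\to v$. Mutating at $1$ and then at $3$ adds two
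arrows $u\to v$ and reverses all the other arrows. After the relabeling
$1\leftrightarrow2$, $3\leftrightarrow4$, the result is $G(n+2)$. This
observation is from \cite[Section~2]{FIL}.

Let $Q_{10}$ be obtained from two copies of $G(0)$ by identifying $u$ and
$v$ in the first copy with $v$ and $u$, respectively, in the second. We
keep the names $u,v$ from the first copy.

More generally, let $Q=H_1\cup H_2$, where $H_1$ and $H_2$ are $2$-acyclic
quivers with no common arrows and exactly two common vertices $u,v$.
Assume that $H_1$ has no arrow $v\to u$, and $H_2$ has no arrow $u\to v$.
For a potential $S$ on $Q$, let $C(S)$ be the matrix of coefficients of
the cycles $fg$. Here the row index $f$ is a path from $u$ to $v$ in
$H_1$, the column index $g$ is a path from $v$ to $u$ in $H_2$, and
neither path has $u$ or $v$ as an intermediate vertex.

\begin{theorem}
\label{th:finite}
Over any field, the matrix $C(S)$ has infinite rank for every
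nondegenerate potential $S$ on $Q_{10}$. In particular, no finite linear
combination of cycles on $Q_{10}$ is nondegenerate.
\end{theorem}

The theorem follows from the fact that mutations inside $H_1$ or $H_2$
cannot increase the rank.

\begin{lemma}
\label{lem:rank}
Suppose that the reduced part of $(H_1\cup H_2,S)$ is nondegenerate. Let
$k\ne u,v$ be a vertex of $H_1$ such that there is no path $v\to k\to u$.
Then the mutation at $k$ of this reduced part is the reduced part of a QP
$(\mu_kH_1\cup H_2,S')$ with $\rk C(S')\le\rk C(S)$.
\end{lemma}

\begin{proof}
Premutate at $k$, obtaining a QP on $\widetilde H_1\cup H_2$. This only
relabels the rows of $C(S)$ and adds zero rows.

Apply the Splitting Theorem to the part of the potential that lies in
$\widetilde H_1$. It gives an automorphism $\varphi$ of the complete path
algebra of $\widetilde H_1$ that takes this part to $\sum a_ib_i$ plus a
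reduced potential in the other arrows. No $a_i$ or $b_i$ joins $u$ and
$v$, because $\widetilde H_1$ has no arrow $v\to u$. Extend $\varphi$ by
the identity on $H_2$. If a path has $u$ or $v$ as an intermediate
vertex, then so does every term of its image under $\varphi$. Therefore
$\varphi$ replaces each row of $C$ by a finite linear combination of rows.

Now give degree $1$ to the arrows of $H_2$ that end at $u$ or $v$, and
degree $0$ to all other arrows. Eliminate the $a_i,b_i$ by
Lemma~\ref{lem:eliminate}, with $D=0$, $\nu=1$ and $u_i=v_i=0$. The cycles
$fg$ have degree $1$, so this just deletes some rows of $C$. No
quadratic term lies in what remains of $\widetilde H_1$, so any $2$-cycle
there would survive in the reduced part. By nondegeneracy there is none,
and what remains is $\mu_kH_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:finite}]
Apply Lemma~\ref{lem:rank} to the $2n$ mutations that take the first copy
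of $G(0)$ to $G(2n)$, and then, symmetrically, to the second copy. We get
a QP with $2n$ arrows $u\to v$ and $2n$ arrows $v\to u$ whose reduced
part is $2$-acyclic. The coefficients of the $2$-cycles through $u$ and
$v$ therefore form an invertible submatrix of its matrix $C$. Hence
$\rk C(S)\ge2n$ for all $n$.
\end{proof}

\begin{remark}
Since nondegeneracy is invariant under right-equivalence, no
nondegenerate potential on $Q_{10}$ is right-equivalent to a finite one.
Also, every truncation of such a potential is degenerate. So no condition
on finitely many coefficients can guarantee nondegeneracy on $Q_{10}$.
\end{remark}

\section{Pivots}
\label{sec:pivots}

Let $Q$ be a $2$-acyclic quiver whose arrows have positive degrees and
whose cycles have degree at least $D$. Let $u,v$ be vertices, and let
$I,O$ be disjoint sets of other vertices with no arrows between $I$ and
$O$. Suppose that the arrows at $u$ and $v$ are exactly
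\begin{align*}
&v\to h\to u\quad(h\in I),&&\text{each of degree }\delta,\\
&u\to h'\to v\quad(h'\in O),&&\text{each of degree }D/2-\delta.
\end{align*}
For $(h,h')\in I\times O$, let $U$ be the path $h\to u\to h'$ and $V$ the
path $h'\to v\to h$. A cycle of degree $D$ visits no vertex twice, and if
it visits both $u$ and $v$, then it is one of the cycles $UV$. So the
leading part of a potential has the form
$$\sum_{h,h'}(m\,UV+UP+P'V)+S',$$
where $m\in K$, $P$ and $P'$ depend on $(h,h')$, and $P,P',S'$ avoid $u$
and~$v$.

\begin{lemma}
\label{lem:pivot}
If this potential is nondegenerate, then every $m$ is nonzero, and $Q$ has
a nondegenerate potential with leading part
$$S'-\sum_{h,h'}m^{-1}(U+P')(V+P).$$
\end{lemma}

\begin{proof}
The cycles $UV$ are chordless, so $m\ne0$. Premutate at $u$ and at $v$,
choosing $\theta$ in \eqref{eq:theta} so that the reversed arrows keep
their degrees, and then interchange the names of $u$ and $v$. If $X$ and
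$Y$ denote the composite arrows coming from the old paths $U$ and $V$,
the leading part becomes
$$\sum_{h,h'}\big(m\,XY+X(P+V)+(P'+U)Y\big)+S'.$$
The only $2$-cycles are the $XY$. Eliminate them by
Lemma~\ref{lem:eliminate}.
\end{proof}

We call this operation the \emph{pivot at $(u,v)$}. To explain the name,
fix $(h,h')$ and arrange the coefficients of the cycles
$h\to w\to h'\to w'\to h$ of degree $D$ in a matrix $Z=(Z_{ww'})$. The
summand for $(h,h')$ changes this matrix by
\begin{equation}
\label{eq:pivot}
\begin{gathered}
Z_{uv}\mapsto-\frac1{Z_{uv}},\qquad
Z_{uw'}\mapsto-\frac{Z_{uw'}}{Z_{uv}},\qquad
Z_{wv}\mapsto-\frac{Z_{wv}}{Z_{uv}},\\
Z_{ww'}\mapsto Z_{ww'}-\frac{Z_{wv}Z_{uw'}}{Z_{uv}}
\qquad(w\ne u,\ w'\ne v).
\end{gathered}
\end{equation}
We say that $Z$ is \emph{pivoted} at the entry $(u,v)$.

\begin{example}
\label{ex:minor}
Suppose that a full subquiver consists of the arrows
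$h\to u_a\to h'\to v_b\to h$ with $a,b\in\{1,2\}$. For a nondegenerate
potential, the $2\times2$ matrix of coefficients of its $4$-cycles is
invertible. Indeed, restrict to this subquiver, grade by length, and
pivot at $(u_1,v_1)$. The new coefficient of the cycle through $u_2$ and
$v_2$ is a multiple of the determinant, and it is nonzero by
Lemma~\ref{lem:restrict}.
\end{example}

\section{Algebraic extensions of finite fields}
\label{sec:Fp}

Put $k_1=0$, $k_2=1$, $k_3=5$. Let $Q_{16}$ be the quiver with vertices
$p,p'$, $r_i,c_i$ $(i=1,2,3)$ and $s_i,t_{il}$ $(i=2,3;\ 1\le l\le k_i)$,
and with arrows
$$p\to r_i\to p'\to c_i\to p,\qquad r_i\to s_i\to c_i\to t_{il}\to r_i.$$
Let $Q_{17}$ be obtained by adding a vertex $c_1'$ and arrows
$p'\to c_1'\to p$.

\begin{theorem}
\label{th:Fp}
If $K$ is algebraic over a finite field, then $Q_{17}$ has no nondegenerate
potential over~$K$.
\end{theorem}

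We grade by length and take $D=4$. Both quivers are bipartite, so their
$4$-cycles are chordless. Let $S$ be a nondegenerate potential on $Q_{16}$,
over any field. Its leading part is given by the following matrices, all of
whose entries are nonzero:
\begin{itemize}
\item $M_{ij}$ is the coefficient of $p\to r_i\to p'\to c_j\to p$;
\item for $i=2,3$, $N_i(y,z)$ is the coefficient of
$r_i\to y\to c_i\to z\to r_i$, where $y\in\{p',s_i\}$ and
$z\in\{p,t_{i1},\dots,t_{ik_i}\}$.
\end{itemize}
Note that $N_i(p',p)=M_{ii}$. For a cyclic permutation $(i,j,k)$ of
$(1,2,3)$, put
$$\xi_i=\frac{M_{ij}M_{ki}}{M_{kj}},\qquad
\eta_i=\frac{M_{ik}M_{ji}}{M_{jk}},\qquad
\tau=\frac{\xi_i}{\eta_i}
=\frac{M_{12}M_{23}M_{31}}{M_{21}M_{32}M_{13}},$$
$$x_{i0}=M_{ii},\qquad
x_{il}=M_{ii}-\frac{N_i(p',t_{il})\,N_i(s_i,p)}{N_i(s_i,t_{il})}
\quad(1\le l\le k_i),$$
$$z_{il}=\frac{x_{il}-\xi_i}{x_{il}-\eta_i}\qquad(0\le l\le k_i).$$

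Let $\Lambda=E_{10}$ be the root lattice of the tree with a central node
$\alpha_0$ and three legs $\alpha_{i0},\dots,\alpha_{ik_i}$, of lengths
$1,2,6$. It is even and unimodular of signature $(9,1)$. Put
$\beta_{il}=\alpha_{i0}+\dots+\alpha_{il}$.

\begin{proposition}
\label{pr:character}
The $z_{il}$ are well defined and nonzero. Define a homomorphism
$\chi:\Lambda\to K^\times$ by $\chi(\alpha_0)=\tau$ and
$\chi(\beta_{il})=z_{il}^{-1}$. If $\tau\ne1$, then $\chi(\alpha)\ne1$ for
every real root $\alpha$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:pivot} applies to three kinds of pairs. We read off the
effect of each from \eqref{eq:pivot}.

(a) The pivot at $(s_i,t_{il})$ pivots $N_i$ at that entry. It
interchanges $x_{i0}$ and $x_{il}$, and it fixes the other $x$'s and the
off-diagonal entries of $M$.

(b) The pivot at $(p,p')$ replaces every $M_{ij}$ by $-1/M_{ij}$, and it
pivots each $N_i$ at the entry $(p',p)$. So each of $x_{il},\xi_i,\eta_i$
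is replaced by minus its inverse.

(c) The pivot at $(r_i,c_i)$ pivots $M$ at the entry $(i,i)$, and it
replaces every entry of $N_i$ by minus its inverse. Write $x=x_{i0}$ and
$\psi(y)=(x-y)^{-1}-x^{-1}$. Then
$$M_{jk}\mapsto M_{jk}(1-\eta_i/x),\qquad
M_{kj}\mapsto M_{kj}(1-\xi_i/x).$$
It follows that $\xi_i$, $\eta_i$ and the $x_{il}$ with $l\ge1$ are
replaced by their images under $\psi$, while $x_{i0}$ is replaced by
$\psi(\infty)$. For $n\ne i$, all of $x_{nl},\xi_n,\eta_n$ decrease by
$M_{in}M_{ni}/x$.

The entries of $M$ remain nonzero after every pivot. So (c) gives
$x_{i0}\ne\xi_i,\eta_i$, and then (a) gives $x_{il}\ne\xi_i,\eta_i$. This
proves the first assertion. The three pivots change $\tau$ and the
$z_{il}$ as follows, fixing those not listed:
\begin{align*}
\text{(a)}\quad&z_{i0}\leftrightarrow z_{il};\\
\text{(b)}\quad&\tau\mapsto\tau^{-1},\quad
z_{il}\mapsto z_{il}/\tau\quad\text{for all }i,l;\\
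\text{(c)}\quad&\tau\mapsto\tau/z_{i0},\quad z_{i0}\mapsto z_{i0}^{-1},
\quad z_{il}\mapsto z_{il}/z_{i0}\quad(l\ge1).
\end{align*}
Thus they compose $\chi$ with the reflections in $\beta_{il}-\beta_{i0}$,
$\alpha_0$ and $\alpha_{i0}$, respectively. These reflections generate the
Weyl group $W$.

The condition $\tau\ne1$ is preserved by each pivot. This is clear for (a)
and (b). For (c), the equality $\tau=z_{i0}$ would mean
$(\xi_i-\eta_i)x=0$. Hence $\chi(w\alpha_0)\ne1$ for all $w\in W$, and
every real root has the form $w\alpha_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Fp}]
Suppose that $Q_{17}$ has a nondegenerate potential. Deleting either $c_1$
or $c_1'$ gives a nondegenerate potential on $Q_{16}$. The two resulting
values of $\tau$ are different, by Example~\ref{ex:minor} applied to the
vertices $p,p',r_2,r_3,c_1,c_1'$. So we may assume that $\tau\ne1$.

The image of $\chi$ lies in the multiplicative group of a finite field.
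Hence $\Lambda/L$ is finite and cyclic, where $L=\ker\chi$. Since $\Lambda$
is unimodular, the discriminant group $L^\vee/L$ is an extension of two
cyclic groups, so it is generated by two elements. By
\cite[Corollary~1.13.5]{Ni}, an even indefinite lattice contains the
unimodular hyperbolic plane if its rank exceeds the minimal number of
generators of its discriminant group by at least~$3$. Therefore $L$
contains a vector of norm $2$. The diagram $E_{10}$ is of hyperbolic type,
so every vector of norm $2$ in $\Lambda$ is a real root
\cite[Proposition~5.10]{Kac}. This contradicts
Proposition~\ref{pr:character}.
\end{proof}

\section{Reflections and blocks}
\label{sec:blocks}

In this section the field $K$ is arbitrary.

\begin{definition}
A \emph{colored quiver} is a graded quiver without multiple arrows in
which every vertex either has a color in $\Z/3$ or is a \emph{hub}, subject
to two conditions.
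\begin{itemize}
\item Each arrow either goes from color $c$ to color $c+1$ and has degree
$1$, or goes from color $1$ to a hub or from a hub to color $2$ and has
degree~$1/2$.
\item There is at most one \emph{link} from any colored vertex to another,
where a link is a path of degree $1$ between colored vertices.
\end{itemize}
\end{definition}

The degree of every cycle is divisible by $3$, and we take $D=3$. The cycles
of degree $3$ are called \emph{triangles}. A triangle consists of three
links, and we denote it by its colored vertices $(y_0,y_1,y_2)$, where $y_c$
has color $c$. Triangles are chordless, so each has nonzero coefficient in
a nondegenerate potential.

Let $x=(x_0,x_1,x_2)$ be a triangle formed by arrows
$\omega_c:x_c\to x_{c+1}$. Suppose that there are sets $F_c$ of vertices of
color $c$, disjoint from $x$, such that the other arrows at $x$ are exactly
$$x_{c-1}\to f\to x_{c+1}\qquad(f\in F_c).$$
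Collect the arrows $x_{c-1}\to f$ in a row $A_c$ and the arrows
$f\to x_{c+1}$ in a column $B_c$. Let $X_c$ be the $F_c\times F_{c+1}$
matrix whose $(f,f')$ entry is the link from $f$ to $f'$, or $0$ if there is
none.

\begin{proposition}
\label{pr:reflection}
Suppose that a nondegenerate potential has leading part
$$\lambda\,\omega_0\omega_1\omega_2
+\varepsilon\sum_{c}(\omega_{c+1}A_cB_c-A_cX_cB_{c+1})+V,$$
where $\varepsilon=\pm1$ and $V$ avoids $x$. Then the same quiver has a
nondegenerate potential whose leading part is given by the same formula,
with $\lambda$ and $V$ replaced by
$$-\lambda\qquad\text{and}\qquad V+\lambda\tr(X_0X_1X_2).$$
\end{proposition}

\begin{proof}
Changing the signs of all $A_c$, we may assume that $\varepsilon=1$. We have
$\lambda\ne0$. We mutate at $x_0,x_1,x_2,x_0$ and record only leading parts.
All $2$-cycles that arise have degree $3$, so Lemma~\ref{lem:eliminate}
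applies at each step.

{\bf Step 1.} Premutate at $x_0$, giving the reversed arrows degree $1/2$,
and put $R=[B_2A_1]$. The leading part becomes
\begin{align*}
&[\omega_2\omega_0](\lambda\omega_1+\omega_0^\star\omega_2^\star)
+[\omega_2A_1](B_1+A_1^\star\omega_2^\star)
+(A_2+\omega_0^\star B_2^\star)[B_2\omega_0]\\
&\quad+\omega_1A_0B_0-A_0X_0B_1-A_2X_2B_0+V_1,
\end{align*}
where $V_1=\tr\big(R(A_1^\star B_2^\star-X_1)\big)+V$. Eliminate
$\omega_1,B_1,A_2$ together with the composite arrows in the first line.
We postpone the removal of any $2$-cycles involving $R$. This leaves
$$-\lambda^{-1}\omega_0^\star\omega_2^\star A_0B_0
+A_0X_0A_1^\star\omega_2^\star+\omega_0^\star B_2^\star X_2B_0+V_1.$$

{\bf Step 2.} The arrows at $x_1$ are now $B_0$ and $\omega_0^\star$, and
those at $x_2$ are $\omega_2^\star$ and $A_0$. Premutate at both vertices.
Denote the reverses of $B_0$ and $A_0$ by $A'$ and $B'$, of degree $1$, and
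the reverses of $\omega_0^\star$ and $\omega_2^\star$ by $e$ and $g$, of
degree $1/2$. With $Y=[B_0\omega_0^\star]$ and $Z=[\omega_2^\star A_0]$, the
leading part is
$$-\lambda^{-1}ZY+Z(X_0A_1^\star+B'g)+(B_2^\star X_2+eA')Y+V_1.$$
Eliminating $Y$ and $Z$ leaves
$$\lambda(B_2^\star X_2+eA')(X_0A_1^\star+B'g)+V_1.$$

{\bf Step 3.} Premutate at $x_0$, giving the reversed arrows degree $1$, and
write $A_1,B_2$ again for the reverses of $A_1^\star,B_2^\star$. Eliminate
$R$ and $[A_1^\star B_2^\star]$; this substitutes $X_1$ for the latter.
Interchange the names of $x_1$ and $x_2$, and put
\begin{gather*}
\omega_0=g^\star,\qquad\omega_1=[ge],\qquad\omega_2=e^\star,\\
A_0=A',\qquad B_0=B',\qquad B_1=[A_1^\star e],\qquad A_2=[gB_2^\star].
\end{gather*}
We have recovered the original graded quiver, with leading part
\begin{align*}
&\omega_0\omega_1\omega_2+\lambda\omega_1A_0B_0+\omega_2A_1B_1+\omega_0A_2B_2\\
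&\quad+\lambda A_0X_0B_1+A_1X_1B_2+\lambda A_2X_2B_0
+V+\lambda\tr(X_0X_1X_2).
\end{align*}
It remains to multiply $A_0$ and $B_0$ by $-\lambda^{-1}$, $A_1$ and
$\omega_2$ by $-1$, and $\omega_1$ by $\lambda$.
\end{proof}

We next describe two ways of enlarging a colored quiver.

To \emph{attach a node} to a triangle $y$, add vertices $x_c$ of color $c$
and arrows
$$x_c\to x_{c+1},\qquad x_c\to y_{c+1},\qquad y_c\to x_{c+1}\qquad(c\in\Z/3).$$
The triangle $x$ is the \emph{cap} of the node. There are six other new
triangles, which we call \emph{mixed}. To attach a rooted tree $\Gamma$ to
$y$, attach a node to $y$ for the root, and attach a node for every other
vertex of $\Gamma$ to the cap of its parent.

To \emph{split} a cap $x$, replace the arrow $x_1\to x_2$ by a path
$x_1\to h\to x_2$ through a new hub $h$. Then add vertices $u_1,u_2$ of
color $1$ and $v_1,v_2$ of color $2$, with arrows
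$x_0\to u_a\to h\to v_b\to x_0$. Writing $u_0=x_1$ and $v_0=x_2$, we have
nine triangles
$$T_{ab}=(x_0,u_a,v_b)\qquad(0\le a,b\le2),$$
of which $T_{00}$ is the cap.

\begin{definition}
\label{def:block}
\emph{Blocks} are defined recursively. A block is a finite rooted tree
$\Gamma$ in which some nodes, possibly none, are labeled by ordered pairs
$(\fA,\fB)$ of previously defined blocks. To \emph{attach} the block to a
triangle $y$, first attach $\Gamma$ to $y$. Then, for each node labeled
$(\fA,\fB)$, split its cap, attach copies $\fA_1,\fA_2$ of $\fA$ to
$T_{01},T_{02}$, and attach copies $\fB_1,\fB_2$ of $\fB$ to $T_{10},T_{20}$.
\end{definition}

Attaching a block to a colored quiver $Q'$ gives a colored quiver $Q$ that
contains $Q'$ as a full subquiver. Fix such a block $\fT$ with tree $\Gamma$,
and a nondegenerate potential $S$ on $Q$.

Let $\widehat\Gamma$ be $\Gamma$ with an extra node $\infty$ joined to the
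root, and regard $y$ as the cap of $\infty$. The root lattice
$\Z\widehat\Gamma$ has the basis of simple roots $\alpha_i$, with
$(\alpha_i,\alpha_i)=2$, and $(\alpha_i,\alpha_j)=-1$ for adjacent nodes.
Let $W$ be the group generated by the simple reflections $s_i$ with
$i\in\Gamma$.

Put $\varepsilon_i=(-1)^{\operatorname{dist}(i,\infty)}$. We say that a
potential is \emph{normalized} if, for all adjacent $i,j\in\widehat\Gamma$,
the mixed triangles with two vertices in the cap of $i$ and one in the cap
of $j$ have coefficient $\varepsilon_i$. This can be arranged without
rescaling the arrows of $Q'$. Going away from the root, at each node we
first rescale the three arrows from its cap to the cap of its parent, and
then the three links of its cap. The coefficient $\lambda_i$ of the cap of
$i$ in $S$ is thereby multiplied by a constant $\kappa_i\in K^\times$, which
depends only on the coefficients of the mixed triangles.

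We now define a set $\cN(\fT)\subseteq K$ of \emph{increments}, by recursion
on the block. For an unlabeled node $i$, put $\cN_i=\{0\}$. For a labeled
node, let $M_{ab}$ be the coefficient of $T_{ab}$, and let $\cN_i$ consist of
$0$ and the numbers
\begin{equation}
\label{eq:schur}
-\sum_{a\in I,\ b\in J}(M_{0b}+n_b)\,(M_{IJ}^{-1})_{ba}\,(M_{a0}+n'_a).
\end{equation}
Here $I$ and $J$ are nonempty subsets of $\{1,2\}$ of the same size,
$n_b\in\cN(\fA_b)$ and $n'_a\in\cN(\fB_a)$. The submatrix $M_{IJ}$ is
invertible by Lemma~\ref{lem:restrict} and Example~\ref{ex:minor}. A
\emph{state} of $\fT$ is a homomorphism $\phi:\Z\Gamma\to K$ such that
$$\phi(\alpha_i)\in\kappa_i(\lambda_i+\cN_i)\qquad(i\in\Gamma).$$
Finally, put
$$\cN(\fT)=\{\phi(w\alpha_\infty-\alpha_\infty)\mid
\phi\text{ is a state},\ w\in W\}.$$
This set contains $0$. It depends only on the coefficients of the triangles
that have a vertex outside $Q'$.

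\begin{proposition}\
\label{pr:block}
\begin{enumerate}
\item For each $n\in\cN(\fT)$, the quiver $Q'$ has a nondegenerate potential
whose leading part is that of $S|_{Q'}$ with the coefficient of $y$ increased
by~$n$.
\item No state vanishes on a real root of $\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on the block. Fix a state $\phi$ and a labeled node $i$,
and suppose that the element of $\cN_i$ that occurs in $\phi$ is
\eqref{eq:schur}. Apply (1) in turn to the four blocks attached at $i$. Each
application removes one block and changes one entry of $M$. It changes no
other leading coefficient, and so it does not affect the increments of the
other blocks. In this way we add $n_b$ to $M_{0b}$ and $n'_a$ to $M_{a0}$.

Now Lemma~\ref{lem:pivot} applies to each pair $(u_a,v_b)$ with $a,b\ge1$,
the two sets of neighbors being $\{x_0\}$ and $\{h\}$. The only leading
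coefficients it changes are the entries of $M$. Match $I$ with $J$, pivot at
the matched pairs, and delete $u_1,u_2,v_1,v_2$. This replaces $M_{00}$ by
its Schur complement, that is, it adds \eqref{eq:schur} to $\lambda_i$. (If
the element of $\cN_i$ is $0$, we simply delete the four blocks and these
four vertices.) Then mutate at $h$ and delete $h$. This restores the arrow
$x_1\to x_2$ without changing any leading coefficient.

After treating all labeled nodes and normalizing, we have a nondegenerate
potential on $Q'$ with just the tree $\Gamma$ attached, in which the cap of
$i$ has coefficient $\phi(\alpha_i)$. Let $\phi(\alpha_\infty)$ be the
coefficient of $y$. Proposition~\ref{pr:reflection} applies to the cap of
each $i\in\Gamma$, with $\varepsilon=\varepsilon_i$. Since $\widehat\Gamma$ is
a tree, the matrices $X_c$ are diagonal, and $\tr(X_0X_1X_2)$ is the sum of
the caps of the neighbors of $i$. So the new potential is again normalized,
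and $\phi$ is replaced by $\phi\circ s_i$. By iteration we can replace $\phi$
by $\phi\circ w$ for any $w\in W$. Caps have nonzero coefficients, which gives
(2). Restricting to $Q'$ gives~(1).
\end{proof}

\section{Number fields}
\label{sec:number}

\begin{theorem}
\label{th:number}
For every $d\ge1$ there is a $2$-acyclic quiver without multiple arrows that
has no nondegenerate potential over any number field of degree at most~$d$.
\end{theorem}

Fix $d$ and a number field $K$ of degree at most $d$. For a $\Q$-subspace
$U\subseteq K$, write $U_\R=U\otimes_\Q\R$. For $\cN\subseteq K$, let
$\Dir(\cN)$ be the set of \emph{directions} of $\cN$: these are the
$p\in K^\times$ such that $t_jn_j\to p$ in $K_\R$ for some $n_j\in\cN$ and
some positive real numbers $t_j\to0$. We write $\Dir(\fT)$ for
$\Dir(\cN(\fT))$. An assertion about the directions of a block is meant to
hold for every way of attaching it and every nondegenerate potential over~$K$.

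Let $i$ be a node labeled $(\fA,\fB)$. In \eqref{eq:schur}, let one $n_b$ and
one $n'_a$ tend to infinity, and set the others equal to $0$. We find that,
for $a\in I$ and $b\in J$,
\begin{equation}
\label{eq:product}
-(M_{IJ}^{-1})_{ba}\,\Dir(\fA_b)\,\Dir(\fB_a)\subseteq\Dir(\cN_i).
\end{equation}
Let $\fA*\fB$ be the block with a single node $i$, labeled $(\fA,\fB)$. Since
$s_i\alpha_\infty-\alpha_\infty=\alpha_i$, we have
\begin{equation}
\label{eq:star}
\kappa_i\Dir(\cN_i)\subseteq\Dir(\fA*\fB).
\end{equation}

From now on, $\Gamma$ is the following tree. Put $m=12d+30$ and $r=d(d+1)$.
Take $r+1$ copies $\Gamma_0,\dots,\Gamma_r$ of the affine Dynkin diagram
$\widetilde D_m$, and join the extending node $o_k$ of each $\Gamma_k$ to one
further node $f$. The root is $o_0$. Let $\delta_k$ be the null root of
$\Gamma_k$, and let $L_k\cong D_m$ be the lattice spanned by the simple roots
of $\Gamma_k$ other than $\alpha_{o_k}$. Put $q(x)=(x,x)/2$. For
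$\gamma\in L_k$, the Weyl group of $\Gamma_k$ contains the translation
\begin{equation}
\label{eq:translation}
t_\gamma(x)=x+(x,\delta_k)\gamma
-\big((x,\gamma)+q(\gamma)(x,\delta_k)\big)\delta_k
\end{equation}
(see \cite[\S6.5]{Kac}). This formula holds on all of $\Z\widehat\Gamma$: for a
root $\gamma$ it describes $s_{\delta_k-\gamma}s_\gamma$, and
$t_\gamma t_{\gamma'}=t_{\gamma+\gamma'}$.

We need three lemmas. The first shows that a block has enough directions.

\begin{lemma}
\label{lem:span}
If $\fT$ is a block with tree $\Gamma$, then the $\Q$-span of $\Dir(\fT)$
contains all values of all states of $\fT$. In particular, it is nonzero.
\end{lemma}

\begin{proof}
Let $\phi$ be a state, $w\in W$ and $0\ne\gamma\in L_0$. By
\eqref{eq:translation},
$$\phi(wt_{n\gamma}\alpha_\infty-\alpha_\infty)
=\phi(w\alpha_\infty-\alpha_\infty)-n\phi(w\gamma)+n^2q(\gamma)\phi(w\delta_0).$$
So $\phi(w\delta_0)$ is either zero or a direction. The span of $W\delta_0$ is
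$W$-invariant and contains $s_f\delta_0-\delta_0=\alpha_f$. Since $\Gamma$ is
connected, it contains every simple root. The last assertion follows from
Proposition~\ref{pr:block}(2).
\end{proof}

The second lemma destroys positivity. Let $\fT_0$ be the tree $\Gamma$ without
labels.

\begin{lemma}
\label{lem:zero}
There is a block $\fM$, depending only on $d$, such that the convex hull of
$\Dir(\fM)$ in $K_\R$ contains $0$.
\end{lemma}

\begin{proof}
Put $\fM_1=\fT_0*\fT_0$. By Lemma~\ref{lem:span} we can choose directions
$p_b\in\Dir(\fA_b)$ and $p'_a\in\Dir(\fB_a)$ of the four copies of $\fT_0$. Let
$\Delta=M_{11}M_{22}-M_{12}M_{21}$. By \eqref{eq:product} and \eqref{eq:star},
$\fM_1$ has the directions
\begin{align*}
g_1&=-\kappa\,p_1p'_1M_{22}/\Delta,&g_2&=-\kappa\,p_2p'_2/M_{22},\\
g_3&=\kappa\,p_2p'_1M_{21}/\Delta,&g_4&=-\kappa\,p_1p'_2/M_{21},
\end{align*}
for some $\kappa\in K^\times$. They satisfy $g_1g_2=-g_3g_4$. So for each
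embedding $\sigma:K\to\C$, one of $\sigma(g_1/g_3)$ and $\sigma(g_2/g_4)$ has
nonpositive real part. Thus $\fM_1$ has two directions whose images under
$\sigma$ make an angle between $\pi/2$ and $\pi$.

Put $\fM_2=\fM_1*\fM_1$. By \eqref{eq:product} and \eqref{eq:star}, for each
$\sigma$ it has three directions whose images have arguments $\theta_0$,
$\theta_0+\theta$ and $\theta_0+\theta+\theta'$, with
$\theta,\theta'\in[\pi/2,\pi]$. No gap between these arguments exceeds $\pi$.
So the convex hull of $\sigma(\Dir(\fM_2))$ contains $0$.

Finally, let $\fM=\fM_2*(\fM_2*(\cdots*\fM_2))$, with $d$ factors. Its
directions include $\kappa'P_1\cdots P_d$, where $\kappa'\in K^\times$ and each
$P_j$ is the set of directions of a copy of $\fM_2$. List all embeddings of $K$
as $\sigma_1,\dots,\sigma_d$, with repetitions if necessary, and extend them
$\R$-linearly to $K_\R$. Choose $y_j$ in the convex hull of $P_j$ with
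$\sigma_j(y_j)=0$. Then $\kappa'y_1\cdots y_d$ lies in the convex hull of
$\Dir(\fM)$. It is killed by every $\sigma_j$, so it is zero.
\end{proof}

The third lemma produces a root. Its proof is given in
Section~\ref{sec:appendix}.

\begin{lemma}
\label{lem:root}
Let $U\subseteq K$ be a nonzero $\Q$-subspace and $\phi:\Z\Gamma\to U$ a
homomorphism. Let $\cN_1,\dots,\cN_r\subseteq U$ be sets such that the convex
cone generated by each $\Dir(\cN_k)$ is $U_\R$. Then there are $n_k\in\cN_k$
such that the homomorphism $\phi'$ obtained from $\phi$ by adding $n_k$ to
$\phi(\alpha_{o_k})$, for $1\le k\le r$, vanishes on a real root of $\Gamma$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:number}]
For $\rho\ge1$, let $\fT_\rho$ be the tree $\Gamma$ with each of
$o_1,\dots,o_r$ labeled $(\fM,\fT_{\rho-1})$. We claim that
\begin{equation}
\label{eq:claim}
\text{the $\Q$-span of $\Dir(\fT_\rho)$ has dimension at least $\rho+1$.}
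\end{equation}
For $\rho=0$ this is Lemma~\ref{lem:span}. Let $\rho\ge1$, and let $U$ be the
$\Q$-span of all values of all states of $\fT_\rho$. By Lemma~\ref{lem:span}, it
suffices to show that $\dim U>\rho$.

Let $i$ be a labeled node. The set $\kappa_i\cN_i$ lies in $U$, because its
elements are differences of values of states. By \eqref{eq:product}, its
directions include $\kappa PP'$, where $\kappa\in K^\times$, and $P$ and $P'$ are
the sets of directions of copies of $\fM$ and $\fT_{\rho-1}$. By
Lemma~\ref{lem:zero}, there is $g\in P$ such that $-g$ lies in the cone generated
by $P$. So the cone generated by $\Dir(\kappa_i\cN_i)$ contains the real span of
$\kappa gP'$, which has dimension at least $\rho$ by induction.

If $\dim U\le\rho$, then each of these cones is all of $U_\R$. Apply
Lemma~\ref{lem:root} to the state $\phi(\alpha_i)=\kappa_i\lambda_i$ and the sets
$\kappa_{o_k}\cN_{o_k}$. It gives a state that vanishes on a real root,
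contradicting Proposition~\ref{pr:block}(2). This proves \eqref{eq:claim}.

Now attach $\fT_d$ to an oriented $3$-cycle. The resulting quiver depends only on
$d$. If it had a nondegenerate potential over $K$, then \eqref{eq:claim} would
give $[K:\Q]\ge d+1$.
\end{proof}

\begin{corollary}
There is a $2$-acyclic quiver on which every potential with integer coefficients
is degenerate over every field.
\end{corollary}

\begin{proof}
Take the disjoint union of $Q_{17}$ and the quiver of Theorem~\ref{th:number} for
$d=1$. By Lemma~\ref{lem:restrict}, it has no nondegenerate potential over any
prime field. Now use \eqref{eq:extension}.
\end{proof}

\section{Some open problems}
\label{sec:open}

The obstructions in Sections~\ref{sec:Fp} and~\ref{sec:number} use, respectively,
that $K^\times$ is a torsion group and that $K$ has finite dimension over $\Q$. We
have found no obstruction for any other field.

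\begin{question}
Suppose that $K$ is neither a number field nor algebraic over a finite field. Does
every $2$-acyclic quiver have a nondegenerate potential over $K$? The first cases
to consider are $\overline\Q$, $\Q(t)$ and $\F_p(t)$.
\end{question}

\begin{question}
Is there a single $2$-acyclic quiver that has no nondegenerate potential over any
number field?
\end{question}

\begin{question}
If a $2$-acyclic quiver has a potential with finite-dimensional Jacobian algebra
over an infinite field, does it have a finite nondegenerate potential over that
field?
\end{question}

\section{Appendix. Proof of Lemma~\ref{lem:root}}
\label{sec:appendix}

We realize $D_m$ as the lattice of vectors in $\Z^m$ with even coordinate sum, so
that $q(x)=|x|^2/2$. Recall that $m=6s$, where $s=2d+5$.

\begin{lemma}
\label{lem:forms}
Let $L\subseteq D_m$ be cut out by at most $d+2$ linear equations over~$\Q$.
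\begin{enumerate}
\item For each $n\ge1$, the set $q(L)$ meets every residue class modulo $n$.
\item The set $q(L)$ contains all nonnegative multiples of some integer $M\ge1$.
\item There are $v\in L$ and $\beta\in D_m$ with $(v,\beta)=-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $2n-1=a_1^2+a_2^2+a_3^2+a_4^2$. Divide the coordinates into $s$ groups of
six, and let $e_j,f_j\in D_m$ be the vectors supported on the $j$th group and equal
there to $(1,a_1,a_2,a_3,a_4,0)$ and $(1,0,0,0,0,1)$. Then $q(e_j)=n$, $q(f_j)=1$ and
$(e_j,f_j)=1$. The lattices
$$E=\Big\{x\in\Z^s\Bigm|\sum x_je_j\in L\Big\},\qquad
F=\Big\{y\in\Z^s\Bigm|\sum y_jf_j\in L\Big\}$$
are saturated in $\Z^s$ and have rank at least $d+3>s/2$. So their reductions modulo
any prime are not orthogonal under the dot product. By the Chinese remainder theorem,
there are $x\in E$ and $y\in F$ with $x\cdot y$ prime to $n$. As $t$ runs over $\Z$,
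$$q\Big(t\sum x_je_j+\sum y_jf_j\Big)=nt^2|x|^2+t\,x\cdot y+|y|^2$$
runs over all residues modulo $n$.

(2) A positive definite rational quadratic form of rank at least $4$ represents every
positive rational number, by the Hasse--Minkowski theorem \cite[Chapter~IV]{Se}. Since
$L$ has rank at least $7$, the space $L\otimes\Q$ contains four pairwise orthogonal
vectors with $q=1$. Multiply them by a positive integer $N$ so that they lie in $L$. By
the four squares theorem we can take $M=N^2$.

(3) Choose a primitive vector $v\in\Z^m$ that satisfies the equations of $L$, has
coordinate sum $0$, and has last coordinate $0$. Then $v\in L$. Choose $\beta\in\Z^m$
with $(v,\beta)=-1$, and adjust its last coordinate so that $\beta\in D_m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:root}]
The kernel of $\phi$ on each $L_k$ is cut out by at most $d$ equations. By
Lemma~\ref{lem:forms}(3), there are $v,\beta\in L_0$ with $\phi(v)=0$ and
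$(v,\beta)=-1$. Put $c=\phi(t_\beta\alpha_f)$. For $n_k\in\cN_k$ still to be chosen, let
$\psi=\phi'\circ t_\beta s_f$. It suffices to find a real root on which $\psi$ vanishes.
By \eqref{eq:translation} and the equality $s_f\delta_k=\delta_k+\alpha_f$, we have
$\psi(\alpha_f)=-c$ and
\begin{align*}
\psi(\delta_0)&=\phi(\delta_0)+c,&
\psi(\gamma)&=\phi(\gamma)-(\gamma,\beta)\phi(\delta_0)&&(\gamma\in L_0),\\
\psi(\delta_k)&=\phi(\delta_k)+c+n_k,&
\psi(\gamma)&=\phi(\gamma)&&(\gamma\in L_k,\ k\ge1).
\end{align*}
Write $z_k=\psi(\delta_k)$.

We first choose the $n_k$ so that $z_1,\dots,z_r$ generate $U_\R$ as a convex cone. Let
$e=\dim U\le d$. By the colorful Carath\'eodory theorem \cite[Theorem~2.2]{Ba}, a vector
of $\R^e$ that lies in the cone generated by each of $e$ sets also lies in the cone
generated by $e$ vectors, one from each set. Apply this to each of $e+1$ vectors that
generate $U_\R$ as a cone, using a new group of $e$ of the sets $\Dir(\cN_k)$ each time.
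This is possible because $e(e+1)\le r$. We obtain directions $p_k\in\Dir(\cN_k)$ that
together generate $U_\R$ as a cone. This property is stable under small perturbations in
$U_\R$, and we can choose $n_k$ so that a positive multiple of $z_k$ is as close to $p_k$
as we wish.

The vectors $z_1,\dots,z_r\in U$ now satisfy a linear relation with positive integer
coefficients. So the semigroup $\Sigma=\sum_{k\ge1}\Z_{\ge0}z_k$ is a group, and it spans
$U$ over $\Q$. Choose $M$ as in Lemma~\ref{lem:forms}(2) for all the lattices
$L_k\cap\ker\phi$ with $k\ge1$, and then choose $n\ge1$ with $nz_0\in M\Sigma$.

By Lemma~\ref{lem:forms}(1), there is $v'\in L_0$ with
$$\phi(v')=0,\qquad(v',v)=(v',\beta)=0,\qquad q(v')\equiv1-q(v)\pmod n.$$
Put $\gamma_0=v+v'$. Then $\psi(\gamma_0)=\phi(\delta_0)$, and $q(\gamma_0)=1+nj$ for some
integer $j$. For any $\gamma_k\in L_k\cap\ker\phi$ $(1\le k\le r)$, the vector
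$$\alpha=t_{\gamma_0}t_{\gamma_1}\cdots t_{\gamma_r}\alpha_f
=\alpha_f+\sum_{k=0}^r\big(q(\gamma_k)\delta_k-\gamma_k\big)$$
is a real root, and
$$\psi(\alpha)=-c+(1+nj)z_0-\phi(\delta_0)+\sum_{k\ge1}q(\gamma_k)z_k
=jnz_0+\sum_{k\ge1}q(\gamma_k)z_k.$$
By the choice of $M$, the last sum takes every value in $M\Sigma$. Since
$-jnz_0\in M\Sigma$, we can choose the $\gamma_k$ so that $\psi(\alpha)=0$.
\end{proof}

\end{document}
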